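# A Short Construction of Zero Divisors in a Tensor Product of Division Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rowen and Saltman showed that $D_1\otimes_F D_2$ need not be a domain when the $D_i$ are division algebras whose centers contain the algebraically closed field $F$. We give a short elementary proof, valid in every degree $n\ge 2$. Each center is obtained from a rational function field by adjoining four radicals. The zero divisor comes from an explicit norm identity, and the algebras are seen to be division algebras by Hensel's lemma. As a supplement, we verify the original elliptic curve examples directly, in any characteristic not dividing $n$.

AMS Subject Classification: 16K20, 16K50, 12J20

Key Words: division algebra, symbol algebra, tensor product, zero divisor, valuation

## Introduction

Our subject is a question which goes back to M. Schacher and was raised again by L. Small (see [RS]).

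**Question 0.1.** *Let $F$ be algebraically closed, and let $D_1$ and $D_2$ be division algebras, finite dimensional over their centers $F_1\supset F$ and $F_2\supset F$. Must $D_1\otimes_F D_2$ be a domain?*

Rowen and Saltman [RS, Theorem 4.6] answered it in the negative by proving the following theorem for every prime $n$.

**Theorem 0.2.** *Let $F$ be algebraically closed of characteristic $0$ and let $n\ge2$. There are symbol division algebras $D_1$ and $D_2$ of degree $n$, each having as center the function field of a product of two curves over $F$, such that $D_1\otimes_F D_2$ has zero divisors.*

They use Tsen's theorem and Galois cohomology to describe Brauer classes on a curve in terms of its Jacobian. From this they derive a criterion for a symbol on a product of curves to split, in terms of homomorphisms between Jacobians. They then apply the criterion to quotients of two non-isogenous elliptic curves.

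The proof given here needs no cohomology, no Brauer group and no theory of curves. We adjoin radicals in such a way that the required norms can be written down. The two algebras differ only by the exchange of two prime numbers $\alpha$ and $\beta$. One is a division algebra for a $\beta$-adic reason, and the other for an $\alpha$-adic reason.

Several ingredients have earlier sources. The plan of using two norm relations to produce a common subfield (Lemma 1.1) is that of [RS]. The valuation criterion (Lemma 1.2) is classical; see for example [TW]. Detecting division algebras on products of curves by letting the curves degenerate is an idea of Gabber, from his appendix to [C]. The identities in Proposition 2.2 are in the spirit of the Steinberg relation. What is new, as far as we know, is the choice of fields which makes both halves of the proof immediate.

The paper is arranged as follows. Section 1 contains two observations on symbol algebras, and Section 2 proves Theorem 0.2. Section 3 is a supplement on which that proof does not depend. It checks the particular algebras of [RS] by a short computation with divisors, so that their theorem is also recovered in its literal form.

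We close the introduction with the standard facts quoted in Sections 1 and 2. Valuations are additive and real valued.

a) If $F$ is algebraically closed and $F_1,F_2\supset F$ are fields, then $F_1\otimes_F F_2$ is a domain [ZS, Ch. III, §15].

b) A valuation extends to any larger field without enlarging the $\mathbb Q$-span of its values. (Use the Gauss extension on a transcendence basis, and then any extension to the remaining algebraic extension [EP, Ch. 2–3].)

c) Completing a valued field does not change its value group. In a complete field with $v(n)=0$, Hensel's lemma shows that $1-z$ is an $n$th power whenever $v(z)>0$ [EP, Ch. 1].

Throughout, $K$ denotes the field of fractions of $F_1\otimes_F F_2$. The ring $D_1\otimes_F D_2$ is free over $F_1\otimes_F F_2$, and its localization is $(D_1\otimes_{F_1}K)\otimes_K(D_2\otimes_{F_2}K)$. Clearing denominators, we see that it suffices to find zero divisors in the latter algebra.

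## Section 1. Two Observations on Symbols

Let $L$ be a field containing a primitive $n$th root of unity $\zeta$, and let $a,b\in L^*$. The symbol algebra $(a,b)_L$ is the central simple $L$-algebra with basis $x^iy^j$, $0\le i,j<n$, and relations
$$x^n=a,\qquad y^n=b,\qquad xy=\zeta yx .$$
The norm of $f=f(x)\in L[x]$ is $N(f)=\prod_{j=0}^{n-1}f(\zeta^jx)\in L$. It is multiplicative, and $f$ is invertible when $N(f)\neq0$. Since $f(x)y=yf(\zeta x)$, we have
$$(yf)^n=b\,N(f).$$
Also, for $c,d\in L$,
$$N(c-dx)=c^n-d^na .$$
Exchanging $x$ and $y$ only replaces $\zeta$ by $\zeta^{-1}$, so the same formulas hold for $L[y]$. In the next lemma the two algebras may be formed with different primitive roots, so the order of the slots does not matter.

**Lemma 1.1.** *Let $A_1=(a_1,a_2)_L$ and $A_2=(b_1,b_2)_L$ have generators $x_i$ and $y_i$, where $x_i^n=a_i$ and $y_i^n=b_i$. Suppose $b_1$ is a norm from $L[x_1]$ and $a_2$ is a norm from $L[y_2]$. Then $A_1\otimes_L A_2$ has zero divisors.*

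*Proof.* Write $b_1=N(f)$ and $a_2=N(g)$ with $f\in L[x_1]$ and $g\in L[y_2]$. Put $X=x_2f\in A_1$ and $Y=y_1g\in A_2$. In the tensor product these elements commute, and $X^n=a_2b_1=Y^n$. Hence
$$\prod_{j=0}^{n-1}(X-\zeta^jY)=0 .$$
No factor is zero, because $Y$ commutes with $x_1$ and $X$ does not. ∎

**Lemma 1.2.** *Let $v$ be a valuation on $L$ with value group $\Gamma$. Suppose that $iv(a)+jv(b)\in n\Gamma$ only when $n$ divides both $i$ and $j$. Then $(a,b)_L$ is a division algebra.*

*Proof.* Give a term $cx^iy^j$, where $c\in L^*$, the weight
$$v(c)+\frac{iv(a)+jv(b)}{n}.$$
Weights add when terms are multiplied, since $v(\zeta)=0$ and replacing $x^n,y^n$ by $a,b$ does not change the weight. By hypothesis, the weights of the $n^2$ basis elements lie in distinct cosets of $\Gamma$. Thus every nonzero element has a unique lightest term.

When two nonzero elements are multiplied, the product of their lightest terms is strictly lighter than all other products of terms, and so cannot be cancelled. Therefore $(a,b)_L$ is a finite dimensional domain, and hence a division algebra. ∎

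## Section 2. Radical Extensions and the Counterexample

In this section $F$ is algebraically closed of characteristic $0$ and $n\ge 2$. Fix two distinct prime numbers $\alpha$ and $\beta$ not dividing $n$.

Let $F_1$ be the field obtained from the rational function field $F(s_1,s_2)$ by adjoining elements $u_i,w_i$, for $i=1,2$, with
$$u_i^n=s_i-\alpha,\qquad w_i^n=1-\frac{\beta}{s_i}.$$
Let $F_2$ be obtained in the same way from $F(t_1,t_2)$, but with $\alpha$ and $\beta$ exchanged:
$$U_i^n=t_i-\beta,\qquad W_i^n=1-\frac{\alpha}{t_i}.$$
Each $F_i$ is the compositum of two algebraically independent copies of a function field in one variable, so it is the function field of the product of a curve with itself. Our algebras are
$$D_1=(s_1,s_2)_{F_1},\qquad D_2=(t_1,t_2)_{F_2},$$
with generators $x_i$ and $y_i$ satisfying $x_i^n=s_i$ and $y_i^n=t_i$.

**Proposition 2.1.** *$D_1$ and $D_2$ are division algebras.*

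*Proof.* By symmetry it is enough to treat $D_1$. Extend the $\beta$-adic valuation of $\mathbb Q$ to a valuation $v$ of $F$ with value group $\mathbb Q$. Then $v(\beta)=1$ and $v(\alpha)=v(n)=0$.

Choose real numbers $0<r_1,r_2<1$ with $1,r_1,r_2$ linearly independent over $\mathbb Q$, and extend $v$ to $F(s_1,s_2)$ by
$$v\Big(\sum c_{ij}s_1^is_2^j\Big)=\min\big(v(c_{ij})+ir_1+jr_2\big).$$
The completion $L$ of $F(s_1,s_2)$ has value group $\mathbb Q\oplus\mathbb Zr_1\oplus\mathbb Zr_2$. By Lemma 1.2, $(s_1,s_2)_L$ is a division algebra.

Now $v(s_i/\alpha)=r_i>0$ and $v(\beta/s_i)=1-r_i>0$. By Hensel's lemma, $1-s_i/\alpha$ and $1-\beta/s_i$ are $n$th powers in $L$. So is $s_i-\alpha=-\alpha(1-s_i/\alpha)$, because $F$ is algebraically closed. As $F$ contains the $n$th roots of unity, $F_1$ embeds in $L$ over $F(s_1,s_2)$. Thus $D_1$ is a subring of $(s_1,s_2)_L$, and it is a division algebra. ∎

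We now extend scalars to $K$, where all eight radicals are available.

**Proposition 2.2.** *For $i=1,2$, the element $t_i$ is a norm from $K[x_i]$, and $s_i$ is a norm from $K[y_i]$.*

*Proof.* Drop the subscript $i$. The defining equations give
$$N(U-wx)=(t-\beta)-\Big(1-\frac{\beta}{s}\Big)s=t-s,$$
$$N(u-Wx)=(s-\alpha)-\Big(1-\frac{\alpha}{t}\Big)s=-\frac{\alpha}{t}\,(t-s).$$
Here $t-s\ne0$ in $K$. Choosing $\gamma\in F$ with $\gamma^n=-\alpha$, we obtain
$$N\Big(\gamma\,\frac{U-wx}{u-Wx}\Big)=t .$$
The second assertion follows on exchanging $(\alpha,s,u,w,x)$ with $(\beta,t,U,W,y)$. ∎

**Theorem 2.3.** *The algebras $D_1$ and $D_2$ are division algebras of degree $n$, and $D_1\otimes_F D_2$ is not a domain.*

*Proof.* The first statement is Proposition 2.1. By Proposition 2.2, $t_1$ is a norm from $K[x_1]$ and $s_2$ is a norm from $K[y_2]$. So Lemma 1.1 applies to $(s_1,s_2)_K$ and $(t_1,t_2)_K$. ∎

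This completes the proof of Theorem 0.2.

We remark that the zero divisor can be displayed. The factors $X-\zeta^jY$ of Lemma 1.1 are conjugate under powers of $x_1$, up to scalars, so each of them is a zero divisor. Take $\gamma,\delta\in F$ with $\gamma^n=-\alpha$ and $\delta^n=-\beta$. Clearing the denominators of $X-Y$ on the right gives the zero divisor
$$\gamma\,x_2(U_1-w_1x_1)(U_2-w_2y_2)-\delta\,y_1(u_2-W_2y_2)(u_1-W_1x_1)\ \in\ D_1\otimes_F D_2 .$$

Note also that the valuation in Proposition 2.1 is nontrivial on $F$. This is why there is no conflict with [RS, Theorem 1.2], which shows that total ramification at a discrete valuation over $F$ forces the tensor product to be a domain.

## Section 3. Products of Elliptic Curves

The algebras of [RS] are attached to an arbitrary pair of non-isogenous elliptic curves. In this supplement we show that they too can be treated without cohomology. Here $F$ is any algebraically closed field whose characteristic does not divide $n$.

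We use the following standard facts.

d) Suppose $L(a^{1/n})$ has degree $n$ over $L$. Then $(a,b)_L$ is split if and only if $b$ is a norm from $L(a^{1/n})$. It is a division algebra if none of $b,b^2,\dots,b^{n-1}$ is such a norm [Pi, §15.1].

e) On an elliptic curve over a field $k$, each divisor $Z$ is linearly equivalent to $[G]+(\deg Z-1)[0]$ for a unique $k$-point $G=\operatorname{sum}(Z)$, and $\operatorname{sum}$ is additive [KM, §2.1].

f) A morphism of elliptic curves is a homomorphism followed by a translation. A connected unramified cover of an elliptic curve over $F$ is, for a suitable origin, an isogeny, and its Galois group consists of the translations by the kernel [Si, Ch. II–III].

Let $C$ and $C'$ be elliptic curves over $F$, let $T\in C(F)$ have order $n$, and put $k=F(C)$. Translation by $T$ induces an automorphism $\sigma$ of $k(C')=F(C\times C')$, with fixed field $F(C/\langle T\rangle\times C')$. Write $N$ for the norm to this fixed field.

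A point $G\in C'(k)$ is the same thing as a morphism $C\to C'$. If $g$ is the homomorphism underlying $G$, then $\sigma G-G=g(T)$. The next lemma is the elliptic case of [RS, Proposition 4.4], with a direct proof.

**Lemma 3.1.** *Let $b\in F(C')^*$ have divisor $nZ$, and let $S=\operatorname{sum}(Z)$. Then $b$ is a norm if and only if $S=g(T)$ for some homomorphism $g:C\to C'$.*

*Proof.* We take divisors on $C'$ over $k$. Suppose $b=N(f)$. Then $Z-(f)$ is killed by $1+\sigma+\dots+\sigma^{n-1}$, so its coefficients add up to $0$ along each $\sigma$-orbit of closed points. Hence $Z-(f)=\sigma M-M$ for some divisor $M$. Applying $\operatorname{sum}$ gives $S=\sigma G-G$ with $G=\operatorname{sum}(M)$, as required.

Conversely, suppose $S=\sigma G-G$ with $G\in C'(k)$. The divisor $Z+[G]-[\sigma G]$ has degree $0$ and sum $0$, so it equals $(f)$ for some $f\in k(C')^*$. By telescoping, $N(f)$ has divisor $nZ$, so $N(f)=cb$ with $c\in k^*$.

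Choose $z_0\in C'(F)$ outside the supports of $Z$ and $(f)$, and scale $f$ by an element of $k^*$ so that $f(z_0)=1$. Then $c=b(z_0)^{-1}$ lies in $F^*$. It is therefore an $n$th power, and so $b$ is a norm. ∎

We recall the construction of [RS]. Let $E$ and $E'$ be non-isogenous elliptic curves over $F$, and let $P,Q$ be a basis of the $n$-torsion of $E$. Put $E_2=E/\langle P\rangle$ and $E_3=E/\langle Q\rangle$. Choose $a_2\in F(E_2)$ with $F(E)=F(E_2)(a_2^{1/n})$. Choose $a_3\in F(E_3)$ with divisor $n[\bar P]-n[0]$, where $\bar P$ is the image of $P$. Starting from $E'$, define $(E_1,a_1)$ like $(E_2,a_2)$, and $(E_4,a_4)$ like $(E_3,a_3)$. Set
$$F_1=F(E_1\times E_2),\quad D_1=(a_1,a_2)_{F_1},\qquad F_2=F(E_3\times E_4),\quad D_2=(a_3,a_4)_{F_2}.$$

**Theorem 3.2** (see [RS, Theorem 4.6]). *These $D_i$ are division algebras, and $D_1\otimes_F D_2$ is not a domain.*

*Proof.* Each $a_i$ has divisor $nZ_i$, where $\operatorname{sum}(Z_i)$ has order exactly $n$. Equivalently, adjoining $a_i^{1/n}$ gives a connected unramified cyclic cover $\tilde E_i\to E_i$ of degree $n$. (For $i=3,4$ the first condition holds by definition, and for $i=1,2$ the second.)

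The curves $\tilde E_1$ and $E_2$ are not isogenous, so there is no nonzero homomorphism $\tilde E_1\to E_2$. By Lemma 3.1, $a_2^j$ is not a norm from $F_1(a_1^{1/n})$ for $0<j<n$. Hence $D_1$ is a division algebra. The same argument with $\tilde E_3$ and $E_4$ applies to $D_2$.

The quotient map $E\to E_3$ sends $P$ to $\bar P$. By Lemma 3.1, $a_3$ is a norm from $K(a_2^{1/n})$. Likewise $a_4$ is a norm from $K(a_1^{1/n})$. Thus $(a_1,a_4)_K$ is split, and $a_1$ is a norm from $K(a_4^{1/n})$. Now apply Lemma 1.1, with the slots of $D_1$ taken in reverse order. ∎

Non-isogenous elliptic curves exist over every algebraically closed field. In characteristic $0$ take curves with complex multiplication by different fields, and in positive characteristic take one ordinary and one supersingular curve. So Theorem 0.2 holds whenever the characteristic of $F$ does not divide $n$.
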